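\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,geometry,natbib,mathpazo}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\emph{#1.} }{\hfill$\square$\par\medskip}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}

\begin{document}

\title{Computing the full set of many-to-many stable matchings without the law of aggregate demand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that computes all stable matchings of any many-to-many market with substitutable preferences. Its running time is $2^{\kappa}n^{O(1)}$ times the number of stable matchings. Here $n$ is the size of the market, and $\kappa$ is an index that vanishes under the law of aggregate demand and under much weaker conditions. With oracle access to choices, the base $2$ is optimal. Moreover, unless $\mathsf P=\mathsf{NP}$, the markets of index zero form the largest class of substitutable markets that is closed under replication and can be solved in output-polynomial time.
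\end{abstract}

\section{Introduction}

In a many-to-many market, a firm may employ several workers and a worker may hold several jobs. A matching is stable when nobody wishes to drop a partner and no firm and worker wish to add each other. Stable matchings exist if preferences are substitutable, that is, if a chosen partner is still chosen when other candidates disappear. They then form a lattice \citep{blair1988}. Since this lattice can be exponentially large, the natural goal for an algorithm that lists it is to be \emph{output-polynomial}: its time should be polynomial in the size of the market and the number of stable matchings.

\cite{bonifacio2022} compute the full set of stable matchings by means of cycles in preferences. Besides substitutability, their theorem requires the law of aggregate demand (\emph{LAD}), under which a larger set of candidates never leads to fewer partners. This excludes, for instance, a firm that replaces two assistants by one senior worker.

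In this paper, we remove \emph{LAD} and determine the computational price of doing so. An offer can cause a rejection, which can cause a new offer, and so on. We collect these effects in a digraph and look at three local patterns in it. One of them, the fork, is a violation of \emph{LAD}. The other two, conjunctions and disjunctions, describe how two causes combine. For each strong component of the digraph, we count the nodes at which each kind of pattern occurs inside that component, and keep the smallest of the three counts. The \emph{index} $\kappa$ of the market is the largest number so obtained. We prove three results.
\begin{enumerate}[(i)]
\item The full set of stable matchings of every substitutable market can be computed in polynomial space and in time $2^{\kappa}n^{O(1)}$ per stable matching, on average. The algorithm only queries choice functions, and is given neither the digraph nor $\kappa$. For $\kappa=0$, a simpler version has polynomial delay between consecutive outputs (Theorem \ref{main}).
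\item For \emph{every} market of positive index, it is $\mathsf{NP}$-hard to decide whether a market assembled from copies of its agents has a third stable matching (Theorem \ref{hard}). Thus, unless $\mathsf P=\mathsf{NP}$, index zero is the weakest replacement for \emph{LAD} that is inherited by such replicas and allows an output-polynomial algorithm.
\item No algorithm that queries choice functions can replace $2^{\kappa}$ by $c^{\kappa}$ with $c<2$ (Theorem \ref{base}).
\end{enumerate}
Markets of index zero may contain any number of violations of \emph{LAD}. Their stable matchings may have different sizes, and their lattices need not be distributive.

The literature on listing stable matchings begins with the one-to-one algorithms of \cite{mcvitie1971} and \cite{irving1986}. \cite{martinez2004} propose an algorithm for all substitutable markets, but an example due to Xuan Zhang, reported by \cite{bonifacio2022}, shows that it can miss stable matchings. Under \emph{LAD} the lattice is distributive \citep{alkan2002}, and \cite{fleiner2003} studies a weighted form of this condition. \cite{faenza2023} represent the lattice by a poset of rotations, which they compute in polynomial time when one side also fills its quotas. \cite{karzanov2024} gives a faster construction when one side has linear orders, and \cite{karzanov2025} covers \emph{LAD} on both sides, even with integer quantities. These representations depend on distributivity. Without \emph{LAD}, \cite{en2025} show that every finite lattice occurs and that finding a stable matching of minimum cost is $\mathsf{NP}$-hard.

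Another line of work treats stable matchings as fixed points. We use the monotone formulation of \cite{adachi2000} and \cite{echenique2006}. The connection with networks of Boolean gates, and the role of the absence of fan-out, are due to \cite{mayr1992} and \cite{feder1992}. The hardness of finding a nontrivial fixed point of a monotone network is known \citep[see][]{zhao2005}. What Theorem \ref{hard} adds is a characterization of the markets whose agents can simulate this problem. \cite{muller2023} proves query lower bounds for finding a third fixed point of a monotone map in terms of the width of the lattice, and Theorem \ref{base} transfers that idea to markets.

Section \ref{prelim} describes the model, and Section \ref{index} defines the index. Section \ref{algorithm} presents the algorithm, Section \ref{optimality} establishes its optimality, and Section \ref{conclusion} concludes. The proofs are in Appendix \ref{appendix}.

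\section{Preliminaries}\label{prelim}

A market consists of disjoint finite sets $F$ of firms and $W$ of workers, and a profile $P$ that gives each agent $a$ a strict preference $P_a$ over the subsets of the other side. We denote the market by $P$, and describe $P_a$ by listing the sets preferred to $\emptyset$, best first. The best subset of $S$ for $a$ is $C_a(S)$. We write $S+b$ for $S\cup\{b\}$ and $S-b$ for $S\setminus\{b\}$.

Throughout, preferences are \textbf{substitutable}: $b\in C_a(S)$ and $b\in S'\subseteq S$ imply $b\in C_a(S')$. We use two standard properties \citep[see][]{blair1988}:
\begin{gather}
C_a(S)\subseteq S'\subseteq S\ \text{ implies }\ C_a(S')=C_a(S),\label{cons}\\
C_a(S\cup S')=C_a(C_a(S)\cup S').\label{path}
\end{gather}
Agent $a$ satisfies \textbf{\emph{LAD}} if $S'\subseteq S$ implies $|C_a(S')|\le |C_a(S)|$. We do not assume this.

\begin{definition}
A \textbf{matching} $\mu$ is a set of firm-worker pairs, and $\mu(a)$ is the set of partners of $a$. It is \textbf{stable} if $C_a(\mu(a))=\mu(a)$ for every agent $a$, and there is no $(f,w)\notin\mu$ with $w\in C_f(\mu(f)+w)$ and $f\in C_w(\mu(w)+f)$. The set of stable matchings is $S(P)$.
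\end{definition}

Let $N(a)$ be the set of agents $b$ with $C_a(\{b\})=\{b\}$ and $C_b(\{a\})=\{a\}$. By substitutability, only these mutually acceptable pairs can belong to a stable matching or block a matching. An algorithm receives the list of these pairs and an oracle that returns $C_a(S)$ in one step. If preferences are given as lists, scanning a list implements the oracle.

A \textbf{node} is an ordered pair $(a,b)$ with $b\in N(a)$. Nodes $(f,w)$ are \textbf{offers}, and nodes $(w,f)$ are \textbf{rejections}. Let $V$ be the set of nodes and $n=|V|$. A \textbf{state} is a set $X\subseteq V$. It gives the agents the menus
\[
M_w(X)=\{f\in N(w):(f,w)\in X\},\qquad M_f(X)=\{w\in N(f):(w,f)\notin X\}.
\]
Agent $a$ \textbf{wants} $b\in N(a)$ at $X$ if $b\in C_a(M_a(X)+b)$. Define
\[
T(X)=\{(f,w)\in V: f\text{ wants }w\text{ at }X\}\cup\{(w,f)\in V: w\text{ does not want }f\text{ at }X\}.
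\]

\begin{lemma}\label{fixed}
\begin{enumerate}[(i)]
\item If $X\subseteq X'$, then $T(X)\subseteq T(X')$.
\item The map $X\mapsto\mu_X=\{(f,w)\in X:(w,f)\notin X\}$ is a bijection from the fixed points of $T$ onto $S(P)$.
\item If $X'$ differs from $X$ only in nodes $(b,a)$ such that $a$ does not want $b$ at $X$, then $T(X')=T(X)$.
\end{enumerate}
\end{lemma}

Parts (i) and (ii) are well known. Iterating $T$ from $\emptyset$ and from $V$ yields the least and the greatest fixed points, $X_F$ and $X_W$. They correspond to the firm-optimal and worker-optimal stable matchings.

\section{The index of a market}\label{index}

The \textbf{displacement digraph} has node set $V$, and an arc $u\to v$ whenever $v\in T(X+u)\setminus T(X)$ for some state $X$. Every arc has the form $(b,a)\to(a,c)$ with $b\ne c$. It is present exactly when $b$ \textbf{displaces} $c$ at $a$, that is, when $c\in C_a(S)\setminus C_a(S+b)$ for some $S\subseteq N(a)$. A \textbf{component} is a strongly connected component of this digraph.

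\begin{definition}\label{patterns}
There are three kinds of \textbf{patterns}. Each pattern consists of three distinct nodes, one of which is its \textbf{pivot}.
\begin{enumerate}[(i)]
\item Nodes $(b,a),(a,c),(a,c')$ form a \textbf{fork} with pivot $(b,a)$ if $c,c'\in C_a(S)\setminus C_a(S+b)$ for some $S\subseteq N(a)$.
\item Nodes $u,u',v$ form a \textbf{conjunction} with pivot $v$ if, for some state $X$, node $v$ belongs to $T(X+u+u')$ but to neither $T(X+u)$ nor $T(X+u')$.
\item Nodes $u,u',v$ form a \textbf{disjunction} with pivot $v$ if, for some state $X$, node $v$ belongs to both $T(X+u)$ and $T(X+u')$ but not to $T(X)$.
\end{enumerate}
A pattern is \textbf{inside} a set of nodes if that set contains all three of its nodes.
\end{definition}

\begin{definition}
For a component $K$ and each of the three kinds, count the distinct pivots of the patterns of that kind inside $K$. Let $\kappa(K)$ be the smallest of the three counts. The \textbf{index} of the market is $\kappa(P)=\max_K\kappa(K)$.
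\end{definition}

Thus $\kappa(P)=0$ if and only if no component contains patterns of all three kinds.\footnote{From preference lists, the index can be computed in polynomial time. By \eqref{path}, the other partners in a menu that witnesses an arc or a pattern can be replaced by their choice set, which is empty or appears in the list.} Under \emph{LAD} there are no forks at all. The next result shows that much less is needed.

\begin{proposition}\label{ranks}
Each of the following conditions implies $\kappa(P)=0$.
\begin{enumerate}[(i)]
\item Pairs have ranks $r(a,b)=r(b,a)$ such that $r(a,b)\ge r(a,c)$ whenever $b$ displaces $c$ at $a$, and the three pairs of a fork never all have the same rank.
\item Pairs have weights $r(a,b)=r(b,a)>0$ such that, for each $a$, the total weight of $C_a(S)$ is nondecreasing in $S\subseteq N(a)$.
\end{enumerate}
\end{proposition}

Condition (ii) is weighted \emph{LAD}. Under (i), a new partner may replace one partner of its own rank and any number of partners of lower rank.

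\begin{example}\label{ex}
There are five firms and seven workers. Firm $f_1$ chooses the first available worker of $w_1,w_2$ and the first available worker of $w_3,w_4$. If neither $w_1$ nor $w_3$ is available, it also chooses all available workers among $w_5,w_7$.\footnote{To obtain these choices, rank the sets that $f_1$ keeps in full lexicographically, with priority $w_1,w_3,w_2,w_4,w_5,w_7$.} The remaining preferences are:
\[
\begin{array}{lll}
P_{f_2}:w_2,w_1\qquad & P_{w_1}:f_2,f_1\qquad & P_{w_5}:f_5,f_1,f_4\\
P_{f_3}:w_4,w_3 & P_{w_2}:f_1,f_2 & P_{w_6}:f_4,f_5\\
P_{f_4}:w_5,w_6 & P_{w_3}:f_3,f_1 & P_{w_7}:f_1\\
P_{f_5}:w_6,w_5 & P_{w_4}:f_1,f_3 &
\end{array}
\]
Firm $f_1$ is substitutable and violates LAD. The components with more than one node are the three cycles
\begin{align*}
&(w_1,f_1)\to(f_1,w_2)\to(w_2,f_2)\to(f_2,w_1)\to(w_1,f_1),\\
&(w_3,f_1)\to(f_1,w_4)\to(w_4,f_3)\to(f_3,w_3)\to(w_3,f_1),\\
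&(w_5,f_4)\to(f_4,w_6)\to(w_6,f_5)\to(f_5,w_5)\to(w_5,f_4).
\end{align*}
No pattern lies inside any of them, so $\kappa(P)=0$. A fixed point contains all or none of each cycle, which we record by three bits $xyz$. These bits determine the fixed point. The only constraint is that $x=y=1$ forces $z=1$, because $f_1$ then makes an offer to $w_5$. Hence there are seven stable matchings. Their lattice is not distributive: $001$ is below $100\vee010=111$, while its meet with each of $100$ and $010$ is $000$. Worker $w_7$ is matched only at $111$, so this matching cannot be reached from $000$ by cyclic exchanges of partners. \hfill$\Diamond$
\end{example}

\begin{remark}\label{symmetry}
Exchanging the roles of firms and workers replaces $T$ by the map $X\mapsto V\setminus T(V\setminus X)$. This preserves arcs and forks, and exchanges conjunctions with disjunctions.
\end{remark}

\section{Splits and Algorithm}\label{algorithm}

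The algorithm repeatedly divides an interval $[A,B]=\{X:A\subseteq X\subseteq B\}$ into two smaller ones. The difficulty is to avoid generating many intervals that contain no fixed point.

\subsection{Reduced intervals and splits}

\begin{definition}
An interval $[A,B]$ is \textbf{reduced} if $T(A)\subseteq A\subseteq B\subseteq T(B)$. Its \textbf{debts} are the nodes of $A\setminus T(A)$ and of $T(B)\setminus B$.
\end{definition}

A debt is a decision that has been imposed but is not yet justified by the agents' choices. If there are no debts, both ends of the interval are fixed points.

Fix a reduced interval. In analogy with the reduced preference profiles of \cite{bonifacio2022}, define a monotone map of $[A,B]$ into itself by
\[
R(X)=(T(X)\cup A)\cap B.
\]
For $X\in[A,B]$, let $\up(X)$ be the smallest $Y\in[X,B]$ with $R(Y)\subseteq Y$, and let $\down(X)$ be the largest $Y\in[A,X]$ with $Y\subseteq R(Y)$. They are obtained from $X$ by iterating $Y\mapsto Y\cup R(Y)$ and $Y\mapsto Y\cap R(Y)$, respectively. For $v\in B\setminus A$, put
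\begin{align*}
A_v&=\up(A+v),& A_v^*&=\up\big(A\cup\{u\in B\setminus A:v\notin B_u\}\big),\\
B_v&=\down(B-v),& B_v^*&=\down\big(B\setminus\{u\in B\setminus A:v\in A_u\}\big).
\end{align*}
The state $A_v$ contains the consequences of imposing $v$, as in the break-marriage operation of \cite{mcvitie1971}. The state $A_v^*$ also contains nodes without which $v$ cannot be sustained. This second inference is a form of singleton consistency in constraint satisfaction.

\begin{definition}
The \textbf{simple split} at $v$ has parts $[A,B_v]$ and $[A_v,B]$. The \textbf{strong split} at $v$ has parts $[A,B_v^*]$ and $[A_v^*,B]$. The \textbf{children} of a split are those parts that are reduced. Node $v$ is \textbf{clean} if every debt of a child of the strong split at $v$ is a debt of $[A,B]$.
\end{definition}

\begin{proposition}\label{split}
In either split at $v$, all states of one part contain $v$ and no state of the other does. Each fixed point of $T$ in $[A,B]$ lies in a child. A child of the simple split has no debts other than $v$ and the debts of $[A,B]$.
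\end{proposition}

To choose the node at which to split, the algorithm keeps a provisional description of the market, and corrects it when it proves wrong.

\begin{definition}
A \textbf{guide} consists of an ordered partition of $V$ into \textbf{blocks}, a kind of pattern for each block, and a set $Q$ of \textbf{marked} nodes. A \textbf{flaw} of the guide is either an arc from a block to an earlier block, or a pattern inside a block, of that block's kind, whose pivot is not marked.
\end{definition}

Fix a guide and a reduced interval with $A\ne B$. Its \textbf{active block} $K$ is the first block that meets $B\setminus A$. Let $L$ be the union of the earlier blocks, and let $\Delta=(B\setminus A)\cap K$. The iterates of $T$ from $A$ decrease to a fixed point $A^\infty$, and those from $B$ increase to a fixed point $B^\infty$. These fixed points may lie outside the interval. The interval is \textbf{anchored} if at least one of the following holds:
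\begin{enumerate}[(a)]
\item $A$ agrees on $L\cup K$ with the smallest state $Y$ such that $T(Y)\subseteq Y$ and $Y\supseteq A^\infty\cup(K\cap Q\cap A)$;
\item $B$ agrees on $L\cup K$ with the largest state $Y$ such that $Y\subseteq T(Y)$ and $Y\subseteq B^\infty\setminus((K\cap Q)\setminus B)$.
\end{enumerate}
In words, one end of the interval can be recovered on $L\cup K$ from a stable matching and a set of marked nodes of $K$. This allows us to charge the interval to a stable matching even when it contains none. The next proposition is the main step of the analysis.

\begin{proposition}\label{key}
Fix a guide and a reduced interval $[A,B]$, with $A\neq B$, whose debts are all marked nodes of $L\cup K$. In polynomial time, one can either find a flaw or confirm both of the following statements.
\begin{enumerate}[(i)]
\item No debt lies in $L$.
\item If $\Delta$ has no marked node, then $\Delta$ has a clean node and the interval is anchored.
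\end{enumerate}
\end{proposition}

\subsection{The Algorithm}

The algorithm keeps a record of the arcs and patterns that it has found, and searches with a guide built from this record. All ties are broken by a fixed rule.

\begin{center}
\begin{tabular}{l p{0.78\textwidth}}
\hline\hline
\multicolumn{2}{l}{\textbf{Algorithm:}}\\[4pt]
\textbf{Input} & A market $P$ with substitutable preferences\\
\textbf{Output} & The set $S(P)$\\[4pt]
\textbf{Step 1} & Compute $X_F$ and $X_W$. Start with an empty record.\\[4pt]
\textbf{Step 2} & Take as blocks the strong components of the digraph of recorded arcs on $V$, in topological order. Give each block the kind for which the recorded patterns inside it have the fewest distinct pivots. Mark exactly those pivots.\\[4pt]
\textbf{Step 3} & Search depth first from $[X_F,X_W]$. An interval $[A,A]$ is a solution. To any other interval, apply Proposition \ref{key}.\\
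& \texttt{IF} a flaw is found, record it, abandon the search and return to Step 2.\\
& \texttt{ELSE IF} $\Delta$ has a marked node, visit the children of the simple split at that node.\\
& \texttt{ELSE} visit the children of the strong split at a clean node of $\Delta$.\\[4pt]
\textbf{Step 4} & Once a search has ended without a flaw, repeat it and output $\mu_A$ at each solution $[A,A]$.\\[2pt]
\hline\hline
\end{tabular}
\end{center}

Only simple splits create debts, and the active block never moves backwards along a branch. Hence every debt is a marked node of $L\cup K$, as Proposition \ref{key} requires.

\begin{proposition}\label{count}
If each block has at most $q$ marked nodes, a search splits at most $3\cdot2^q\,n\,|S(P)|$ intervals.
\end{proposition}

We also consider a \textbf{short version} of the algorithm, which uses no guide. It searches depth first from $[X_F,X_W]$, makes a strong split at any clean node of $B\setminus A$, and outputs each solution when it reaches it. Our main result follows.

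\begin{theorem}\label{main}
Let $P$ be any many-to-many market with substitutable preferences.
\begin{enumerate}[(i)]
\item The algorithm outputs $S(P)$, without repetitions, in time $2^{\kappa(P)}\,n^{O(1)}\,|S(P)|$ and space $n^{O(1)}$.
\item If $\kappa(P)=0$, the short version outputs $S(P)$, without repetitions, with delay and space $n^{O(1)}$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Example \ref{ex} (Continued)} \emph{The short version starts from $[000,111]$. Node $(w_1,f_1)$ is clean and gives the children $[000,011]$ and $[100,111]$. Node $(w_3,f_1)$ is clean in both, and gives $[000,001]$, $[010,011]$, $[100,101]$ and $[111,111]$. Splitting the first three at $(w_5,f_4)$ yields the other six stable matchings.}\hfill$\Diamond$

\section{Optimality}\label{optimality}

Conditions such as \emph{LAD} are checked one agent at a time, and they survive when an agent loses some potential partners. They are therefore preserved by the following operation.

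\begin{definition}
A market $P'$ is a \textbf{replica} of $P$ if there is a map $\pi$ from the firms and workers of $P'$ to the firms and workers of $P$, respectively, such that for each agent $a$ of $P'$:
\begin{enumerate}[(i)]
\item $\pi$ maps $N(a)$ injectively into $N(\pi(a))$, and
\item the list of $a$ is obtained from that of $\pi(a)$ by keeping the subsets of $\pi(N(a))$ and renaming their members accordingly.
\end{enumerate}
\end{definition}

The ranked and weighted conditions of Proposition \ref{ranks} also pass to replicas. For a fixed $P$, the preference lists of its replicas have bounded length, so the next result does not depend on the use of an oracle.

\begin{theorem}\label{hard}
Fix a market $P$ with substitutable preferences. If $\kappa(P)=0$, every replica of $P$ has index zero. If $\kappa(P)>0$, it is $\mathsf{NP}$-hard to decide whether a given replica of $P$ has more than two stable matchings.
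\end{theorem}

\begin{corollary}\label{domain}
Assume $\mathsf P\ne\mathsf{NP}$, and consider a class of substitutable markets that contains all replicas of its members. The full set of stable matchings can be computed in output-polynomial time on this class if and only if all its markets have index zero. In particular, the markets of index zero form the largest such class.
\end{corollary}

Finally, the dependence on the index in Theorem \ref{main} cannot be improved. This needs no complexity assumption.

\begin{theorem}\label{base}
For each $k\ge2$, there is a substitutable market with $n=8k$, index at most $k$ and exactly two stable matchings, on which every deterministic algorithm that computes $S(P)$ for all substitutable markets makes at least $2^k/(k+1)$ oracle calls. Hence no such algorithm runs in time $c^{\kappa(P)}(n|S(P)|)^{O(1)}$ with $1\le c<2$.
\end{theorem}

\section{Concluding Remarks}\label{conclusion}

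Efficient computation of the stable set requires neither \emph{LAD}, nor a distributive lattice, nor a constant number of partners for each agent. A violation of \emph{LAD} matters only when it lies in the same component as a conjunction and a disjunction. Even then, the factor lost is at most exponential in the number of nodes at which such violations occur in a single component.

We have not optimized the polynomial factors. Under \emph{LAD}, the rotation posets cited in the introduction also give a compact description of the stable set, which our algorithm does not provide. For positive index, Theorem \ref{main} bounds the total time. We leave open whether delay $2^{\kappa}n^{O(1)}$ can be attained in polynomial space.

\appendix
\section{Appendix}\label{appendix}

\begin{proof}[Proof of Lemma \ref{fixed}]
(i) A larger state gives workers larger menus and firms smaller menus. The claim follows from substitutability.

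(ii) Let $X$ be a fixed point and $\mu=\mu_X$. For each agent $a$, the set $\mu(a)$ consists of the members of $M_a(X)$ that $a$ wants. Thus $\mu(a)=C_a(M_a(X))$, and so $C_a(\mu(a))=\mu(a)$. By \eqref{path},
\begin{equation}\label{state}
X=\{(f,w)\in V:w\in C_f(\mu(f)+w)\}\cup\{(w,f)\in V:f\notin C_w(\mu(w)+f)\}.
\end{equation}
Hence $\mu$ determines $X$. A firm and a worker who want each other are matched in $\mu_X$, so $\mu$ is stable.

Conversely, let $\mu$ be stable and define $X$ by \eqref{state}. Then $\mu_X=\mu$ and $\mu(a)\subseteq M_a(X)$. If $b\in M_a(X)\setminus\mu(a)$, stability gives $b\notin C_a(\mu(a)+b)$, and so $b\notin C_a(M_a(X))$. By \eqref{cons}, $C_a(M_a(X))=\mu(a)$. Now \eqref{path} gives $T(X)=X$.

(iii) Let $M=M_a(X)$ and $M'=M_a(X')$. If $b$ lies in exactly one of them, then $b\notin C_a(M+b)$, and so $b\notin C_a(M\cup M')$. By \eqref{cons}, $C_a(M)=C_a(M\cup M')=C_a(M')$. By \eqref{path}, $a$ wants the same agents at both states.
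\end{proof}

\begin{proof}[Proof of Proposition \ref{ranks}]
Under (i), rank does not increase along an arc. It is therefore constant on each component, and no fork lies inside a component. Under (ii), let $D=C_a(S)\setminus C_a(S+b)$. Substitutability gives $C_a(S+b)\subseteq(C_a(S)\setminus D)+b$. Hence $r(a,b)\ge\sum_{c\in D}r(a,c)$, and (i) holds.
\end{proof}

The following lemma collects the properties of $R$ that we need.

\begin{lemma}\label{closure}
Let $[A,B]$ be reduced, let $v\in B\setminus A$, and let $X$ be a fixed point of $R$.
\begin{enumerate}[(i)]
\item For $Y\in[A,B]$, $\up(Y)=Y\cup R(\up(Y))$ and $\down(Y)=Y\cap R(\down(Y))$.
\item If $v\in X$, then $A_v\subseteq A_v^*\subseteq X$. If $v\notin X$, then $X\subseteq B_v^*\subseteq B_v$.
\item If $v\in T(A_v)$, then $A_v^*=A_v=R(A_v)$. If $v\notin T(B_v)$, then $B_v^*=B_v=R(B_v)$.
\item $X\setminus T(X)\subseteq A\setminus T(A)$ and $T(X)\setminus X\subseteq T(B)\setminus B$.
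\end{enumerate}
\end{lemma}

\begin{proof}
We prove the first half of each item; the second is symmetric.

(i) The set $Y'=Y\cup R(\up(Y))$ is contained in $\up(Y)$, so $R(Y')\subseteq Y'$. By minimality, $Y'=\up(Y)$.

(ii) Since $v\notin B_v$, we have $A_v\subseteq A_v^*$. If $u\in B\setminus X$, then $X\subseteq B_u$, and so $v\in B_u$. Hence $X$ contains every $u\in B\setminus A$ with $v\notin B_u$. It follows that $A_v^*\subseteq X$.

(iii) By (i), $A_v=R(A_v)+v$. Thus $A_v$ is a fixed point of $R$, and (ii) applies to it.

(iv) Since $X=R(X)\subseteq T(X)\cup A$, a node of $X\setminus T(X)$ lies in $A$. It is not in $T(A)$, because $T(A)\subseteq T(X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
We have $v\in A_v\subseteq A_v^*$ and $v\notin B_v\supseteq B_v^*$, which gives the first claim. A fixed point $X\in[A,B]$ of $T$ is also a fixed point of $R$. Suppose $v\in X$, and let $A'$ be $A_v$ or $A_v^*$. By Lemma \ref{closure}(ii), $X\in[A',B]$. Then $T(A')\subseteq X\subseteq B$, so $T(A')\subseteq R(A')\subseteq A'$ and this part is reduced. Finally, $A_v=R(A_v)+v$ shows that a node of $A_v\setminus T(A_v)$ other than $v$ lies in $A\setminus T(A)$. The other part is symmetric.
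\end{proof}

We turn to Proposition \ref{key}. Fix a guide and a block $K$, and let $L$ be the union of the earlier blocks. We will repeatedly use the following statement:
\begin{equation}\label{agree}
\text{if two states agree on $L$ (or on $L\cup K$), then so do their images under $T$.}
\end{equation}
If it fails for two given states, change one into the other one node at a time. At some step, changing a node outside the given union of blocks changes the image inside it. This exhibits an arc into an earlier block, which is a flaw.

The next two proofs apply \eqref{agree} only to polynomially many states, all constructed in polynomial time. They can therefore be run as procedures that test each application and stop at the first flaw. We write them under the assumption that no flaw is met.

The first of them localizes the counting argument behind the Rural Hospitals Theorem \citep{alkan2002,hatfield2005}.

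\begin{lemma}\label{balance}
Let $K$ have the kind fork. Let $[A,B]$ be a reduced interval such that $B\setminus A$ contains no node of $L$ and no marked node of $K$. Then either a flaw is found in polynomial time, or the following holds for both $X=A$ and $X=B$: if $(b,a)\in K$ lies in exactly one of $X$ and $T(X)$, then $a$ does not want $b$ at $X$.
\end{lemma}

\begin{proof}
By \eqref{agree}, $T(A)$ and $T(B)$ agree on $L$. Since $T(A)\subseteq A\subseteq B\subseteq T(B)$, all four states agree on $L$.

Call a firm-worker pair $e=\{f,w\}$ \emph{live} if at least one of its two nodes lies in $K$, $(f,w)\notin L\setminus A$, and $(w,f)\notin L\cap A$. If $(b,a)\in K$ and its pair is not live, then $a$ wants $b$ at neither $A$ nor $B$. So it suffices to consider live pairs.

For a live pair $e$, put $x_e(X)=0$ if $(f,w)\in K\setminus X$, and $x_e(X)=1$ otherwise. Put $y_e(X)=0$ if $(w,f)\in K\cap X$, and $y_e(X)=1$ otherwise. Summing over live pairs, define
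\[
d_F(X)=\sum_e x_e(T(X))\,y_e(X),\qquad d_W(X)=\sum_e x_e(X)\,y_e(T(X)).
\]

\noindent\textbf{Claim: $d_W(A)\le d_W(B)$ and $d_F(B)\le d_F(A)$.} Take a chain of states that agree with $A$ on $L$, contain every offer and no rejection outside $L\cup K$, and pass on $K$ from $A\cap K$ to $B\cap K$ one node at a time. By \eqref{agree}, the two sums have the same values at the ends of the chain as at $A$ and $B$. Also, the image of each state $Z$ of the chain agrees with $A$ on $L$. For a live pair $e=\{f,w\}$, we have $x_e(Z)=1$ if and only if $f\in M_w(Z)$, and $y_e(Z)=1$ if and only if $w\in M_f(Z)$.

Consider a step that adds an offer $(f,w)\in K$ to $Z$. It leaves $d_F$ unchanged. If $w$ does not want $f$ at $Z$, the image does not change, by Lemma \ref{fixed}(iii), and no term of $d_W$ decreases. If $w$ wants $f$, then $(w,f)\notin T(Z)$. Hence $\{f,w\}$ is live, and its term in $d_W$ rises from $0$ to $1$. Any term that falls belongs to a pair $\{c,w\}$ with
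\[
(w,c)\in K\quad\text{and}\quad c\in C_w(M_w(Z))\setminus C_w(M_w(Z)+f).
\]
Two such pairs would give a fork inside $K$ with the unmarked pivot $(f,w)$, which is a flaw. So $d_W$ does not decrease. Symmetrically, a step that adds a rejection leaves $d_W$ unchanged and does not increase $d_F$. This proves the Claim.

Since $T(A)\subseteq A$, each term of $d_F(A)$ is at most the corresponding term of $d_W(A)$. Since $B\subseteq T(B)$, the opposite holds at $B$. Therefore
\[
d_F(A)\le d_W(A)\le d_W(B)\le d_F(B)\le d_F(A).
\]
Equality must hold term by term, so for every live pair and $X\in\{A,B\}$,
\begin{equation}\label{terms}
x_e(T(X))\,y_e(X)=x_e(X)\,y_e(T(X)).
\end{equation}
Let $(f,w)\in K$. If $(f,w)\in A\setminus T(A)$, then \eqref{terms} gives $y_e(T(A))=0$. If $(f,w)\in T(B)\setminus B$, it gives $y_e(B)=0$, and hence $y_e(T(B))=0$. In both cases, $w$ does not want $f$ at the state in question. The argument for a rejection $(w,f)\in K$ is symmetric.
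\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
As above, \eqref{agree} implies that $T(A)$, $A$, $B$ and $T(B)$ agree on $L$. This is (i). Consequently, all debts are marked nodes of $K$.

For (ii), assume that $\Delta$ has no marked node. The state $A\cup\Delta$ agrees with $B$ on $L\cup K$, so \eqref{agree} gives
\begin{equation}\label{delta}
\Delta\subseteq T(A\cup\Delta)\setminus T(A).
\end{equation}
By Lemma \ref{closure}(iv), a node $v$ is clean if the new end, $A_v^*$ or $B_v^*$, of each child is a fixed point of $R$.

\medskip\noindent\textbf{Case 1: $K$ has the kind fork.}
By Lemma \ref{balance} and Lemma \ref{fixed}(iii), $T(T(A))=T(A)$. Thus $A^\infty=T(A)$ and $A=A^\infty\cup(K\cap Q\cap A)$. The interval is anchored.

If $\Delta$ contained only rejections, then $T(A)$ and $T(A\cup\Delta)$ would have the same rejections, contrary to \eqref{delta}. So $\Delta$ contains an offer of some firm $f$. By \eqref{delta} and \eqref{path}, $f$ makes different choices from $M_f(A)$ and from its subset $M_f(A\cup\Delta)$. By \eqref{cons}, some $w\in C_f(M_f(A))$ is missing from that subset. Then $v=(w,f)\in\Delta$, and $f$ wants $w$ at every state of $[A,B]$. We show that $v$ is clean.

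Suppose $[A_v^*,B]$ is a child. Then $T(A_v)\subseteq T(A_v^*)\subseteq B$, so $T(A_v)\subseteq R(A_v)\subseteq A_v$ and $[A_v,B]$ is reduced. Since $f$ wants $w$ at $A_v$, Lemma \ref{balance} for this interval gives $v\in T(A_v)$. By Lemma \ref{closure}(iii), $A_v^*$ is a fixed point of $R$.

Suppose $[A,B_v^*]$ is a child. Then $A\subseteq T(B_v^*)\subseteq T(B_v)$, so $B_v\subseteq R(B_v)\subseteq T(B_v)$ and $[A,B_v]$ is reduced. Lemma \ref{balance} now gives $v\notin T(B_v)$, and $B_v^*$ is a fixed point of $R$.

\medskip\noindent\textbf{Case 2: $K$ has the kind conjunction or disjunction.}
By Remark \ref{symmetry}, it suffices to find a clean node for the kind disjunction, and to prove that the interval is anchored for the kind conjunction.

\smallskip\noindent\emph{A clean node, for the kind disjunction.}
For $v\in\Delta$, let $I(v)=\{u\in\Delta:v\notin T(B-u)\}$. By monotonicity,
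\begin{equation}\label{needed}
X\subseteq B\text{ and }v\in T(X)\quad\text{imply}\quad I(v)\subseteq X.
\end{equation}
We claim that
\begin{equation}\label{enough}
v\in T(A\cup I(v)).
\end{equation}
Otherwise, enlarge $A\cup I(v)$ greedily to a maximal $Y\subseteq A\cup\Delta$ with $v\notin T(Y)$. By \eqref{delta}, $Y$ misses some node $u$ of $\Delta$. If it missed only $u$, then \eqref{agree} would give $u\in I(v)\subseteq Y$. So it misses two nodes of $\Delta$. By maximality, they form with $v$ a disjunction inside $K$ whose pivot is unmarked. This is a flaw, and \eqref{enough} follows. In particular $I(v)\ne\emptyset$, since $v\notin T(A)$.

Call a subset of $\Delta$ \emph{closed} if it contains $I(v)$ whenever it contains $v$. Let $H$ be a minimal nonempty closed set, and let $u\in H$. Since $B_u\subseteq R(B_u)$ and $H\cap A=\emptyset$, we have $B_u\cap H\subseteq T(B_u)$. By \eqref{needed}, $B_u\cap H$ is closed. It misses $u$, so
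\begin{equation}\label{empty}
B_u\cap H=\emptyset\quad\text{for every }u\in H.
\end{equation}
Fix $v\in H$. By \eqref{needed} and \eqref{empty}, $v\notin T(B_v)$. Hence $B_v^*$ is a fixed point of $R$. By \eqref{enough}, $A\cup H\subseteq R(A\cup H)$, so $\up(A\cup H)$ is a fixed point of $R$ by Lemma \ref{closure}(i). It contains $A_v^*$ by Lemma \ref{closure}(ii), and it is contained in $A_v^*$ by \eqref{empty}. Thus $A_v^*$ is also a fixed point of $R$, and $v$ is clean.

\smallskip\noindent\emph{Anchoring, for the kind conjunction.}
By \eqref{agree}, all iterates of $T$ from $A$, including $A^\infty$, agree with $A$ on $L$. Let $Y$ be the state in condition (a) of the definition of an anchored interval. Then $A^\infty\subseteq Y\subseteq A$, so it suffices to prove that $U=(A\setminus Y)\cap K$ is empty.

Let $u\in U$. This node is unmarked, because $Y$ contains $K\cap Q\cap A$. So it is not a debt, and $u\in T(A)$. By \eqref{agree}, $u\in T(A^\infty\cup(A\cap K))$. Deleting nodes greedily, find a minimal $J\subseteq A\cap K$ with $u\in T(A^\infty\cup J)$. Two distinct nodes of $J$ would form with $u$ a conjunction inside $K$ whose pivot is unmarked, which is a flaw. Hence $|J|\le1$. Moreover $J\not\subseteq Y$, since otherwise $u\in T(Y)\subseteq Y$. Therefore $J\subseteq U$.

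We have shown that $A^\infty\cup U\subseteq T(A^\infty\cup U)$. This set is contained in $A$, and hence, by induction, in every iterate of $T$ from $A$. Thus $U\subseteq A^\infty\subseteq Y$, and $U$ is empty.

Finally, once a clean node is known to exist, one is found in polynomial time by computing the strong split at each node of $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Fix a block $K$, and consider the intervals that are split while $K$ is active. All of them satisfy statements (i) and (ii) of Proposition \ref{key}. A branch of the search contains at most $|K|$ of them, because each split decides a node of $K$. If two of them are not on a common branch, their last common ancestor was split at a node of $L\cup K$. Every state of one then differs at that node from every state of the other.

Call one of these intervals \emph{initial} if no proper ancestor has active block $K$. Its debts were created by splits in $L$, so by Proposition \ref{key}(i) it has none, and it contains a fixed point. Distinct initial intervals are disjoint, so there are at most $|S(P)|$ of them. Every interval that receives a simple split in $K$ is reached from an initial interval by fewer than $q$ splits, all simple. Hence there are at most $2^q|S(P)|$ simple splits in $K$.

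An interval that receives a strong split in $K$ is anchored. Label it by a condition, (a) or (b), that it satisfies, by the corresponding fixed point $A^\infty$ or $B^\infty$, and by the set $K\cap Q\cap A=K\cap Q\cap B$. There are at most $2^{q+1}|S(P)|$ labels. Two intervals with the same label have lower ends, or upper ends, that agree on $L\cup K$. They therefore lie on a common branch. Hence there are at most $2^{q+1}|K|\,|S(P)|$ strong splits in $K$. Summing both bounds over the blocks gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Step 2, no recorded arc or pattern is a flaw of the current guide. So every return to Step 2 enlarges the record, and there are $O(n^3)$ searches. Recorded arcs are arcs of the displacement digraph, so each block lies within a component. A recorded pattern inside the block is inside that component. Hence each block has at most $\kappa(P)$ marked nodes. By Proposition \ref{count}, each search takes time $2^{\kappa(P)}n^{O(1)}|S(P)|$.

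All fixed points lie in $[X_F,X_W]$. By Proposition \ref{split}, a completed search reaches each of them exactly once as a solution. Conversely, a reduced interval $[A,A]$ satisfies $T(A)=A$. By Lemma \ref{fixed}(ii), the output is $S(P)$. Only the record, the guide and a branch of length at most $n$ need to be stored.

(ii) For the analysis only, take as blocks the components in topological order. Give each a kind of pattern that does not occur inside it, and mark no node. This guide has no flaw. By Proposition \ref{key}, every reduced interval with distinct ends and no debts has a clean node. The children of the strong split at any clean node again have no debts. Since $[X_F,X_W]$ has no debts, the short version is well defined, and every interval that it visits contains a fixed point. Correctness follows as in (i). Every branch ends in a solution and has length at most $n$, so the delay and the space are polynomial.
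\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
Every arc or pattern is witnessed by the choices of one agent. Hence the map $(a,b)\mapsto(\pi(a),\pi(b))$ sends the arcs of a replica to arcs of $P$, and its patterns to patterns of the same kind. It sends each component into a component. This proves the first statement.

Now let $K$ be a component of $P$ with a fork, a conjunction and a disjunction inside it. We give a reduction from 3-SAT.

\medskip\noindent\textbf{Step 1: a monotone network.} Take a formula with variables $\xi_1,\dots,\xi_m$. Introduce a Boolean unknown $z_\ell$ for each of the $2m$ literals $\ell$, and two more unknowns $p$ and $q$, subject to
\[
z_\ell=(z_\ell\wedge p)\vee q,\qquad
q=\bigvee_i(z_{\xi_i}\wedge z_{\neg\xi_i}),\qquad
p=\bigwedge_i(z_{\xi_i}\vee z_{\neg\xi_i})\wedge\bigwedge_{\text{clauses }\gamma}\ \bigvee_{\ell\in\gamma}z_\ell .
\]
The only solution with $q=1$ has all unknowns equal to $1$. The only solution with $p=q=0$ has all unknowns equal to $0$. The solutions with $p=1$ and $q=0$ correspond to the satisfying assignments. So there are more than two solutions if and only if the formula is satisfiable.

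Compute each right-hand side by a tree of binary AND and OR gates. Send its value to all occurrences of the corresponding unknown through a tree of COPY gates, which have one input and two outputs. We obtain a network of linear size in which wires pair off the outputs and inputs of the gates. The assignments to its wires that are consistent with all gates correspond bijectively to the solutions above.

\medskip\noindent\textbf{Step 2: the replica.} Fix one pattern of each kind inside $K$. Each of these patterns, and each arc in $K$, has a middle agent $a$, input nodes of the form $(b,a)$, and output nodes of the form $(a,c)$. The partners $b,c$ named in these nodes are all distinct. Fix a menu of $a$ that witnesses the pattern or arc, and call its members other than these partners the \emph{context}.

For each AND, OR or COPY gate, create a copy of the middle agent of the conjunction, disjunction or fork, respectively. Identify the inputs and outputs of the gate with the input and output nodes of the pattern. Each wire then leads from a node of $K$ to a node of $K$. Since $K$ is strongly connected and contains an arc, we can join these two nodes by a walk
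\[
(a_0,a_1)\to(a_1,a_2)\to\dots\to(a_s,a_{s+1})
\]
in $K$ with $2\le s\le 2|K|$. Create new copies of $a_1,\dots,a_s$, called \emph{relays}, and connect them in this order as a path between the two gate agents. The $i$th relay is a copy of the middle agent of the $i$th arc.

For each gate agent or relay, and each member of its context, create a new copy of that member, called a \emph{leaf}, and connect it to this agent only. Give every agent the list of its original, restricted to its neighbors. The neighbors of an agent are copies of distinct agents that are mutually acceptable with its original. So we have built a replica of $P$, of size linear in that of the formula.

\medskip\noindent\textbf{Step 3: the fixed points.} A leaf wants its neighbor at every state. A relay also wants its predecessor at every state. Indeed, if its arc is $(b,a)\to(a,c)$ with context $S$, then $C_a(S+c)\ne C_a(S+b+c)$. By \eqref{cons}, $b\in C_a(S+b+c)$, and substitutability gives the claim. Therefore, at a fixed point, the whole context of each gate agent and relay is in its menu, and so are the output partners of each gate agent.

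Call a node of the replica \emph{forward} if it points along a wire. By the choice of contexts, the fixed point conditions for the forward nodes are now the following. The forward node that leaves a relay is in the state if and only if the one that enters it is. At a gate agent, the outgoing forward nodes are the AND, the OR, or two copies of the incoming ones, according to the gate. Here we use that whether $a$ wants $c$ does not depend on the node $(c,a)$. These are exactly the equations of the network.

The nodes not yet considered go from a gate agent to a leaf or to an input partner, or from a relay to a leaf. They do not enter the conditions above. Their own conditions determine them uniquely, first at the gate agents and then at the relays. Hence the fixed points correspond bijectively to the solutions of Step 1, and Lemma \ref{fixed}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{domain}]
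Sufficiency is Theorem \ref{main}. Suppose the class contains a market of positive index and has an output-polynomial algorithm. Run this algorithm on a replica of that market, for the polynomial time that it is allowed when there are at most two stable matchings. The replica has at most two if and only if the algorithm stops within this time with at most two outputs. By Theorem \ref{hard}, $\mathsf P=\mathsf{NP}$. The last assertion follows because the markets of index zero are closed under replicas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
Let $[k]=\{1,\dots,k\}$, and let $\varphi$ be a monotone map on the subsets of $[k]$ with $\varphi(\emptyset)=\emptyset$. Take firms $h,f_1,\dots,f_k$ and workers $w_i,w_i'$ for $i\in[k]$, with
\[
P_{w_i}:f_i,h\qquad P_{w_i'}:h,f_i\qquad P_{f_i}:w_i',w_i.
\]
From a menu $S$ with $I=\{i:w_i\in S\}$, firm $h$ chooses every $w_i\in S$ and every $w_i'\in S$ with $i\notin\varphi(I)$. These choices are substitutable, because $\varphi$ is monotone. They come from a strict preference: rank the sets that $h$ keeps in full first by their number of workers $w_i$, then by their size, and break ties arbitrarily. There are $4k$ mutually acceptable pairs, the same for every $\varphi$. Every fork has a pivot $(w_i,h)$, so the index is at most $k$.

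Firm $h$ always wants each $w_i$, and every other agent always wants its first choice. At a fixed point, let $I$ be the set of $i$ such that $w_i$ wants $h$. The remaining fixed point conditions say that the following statements are equivalent for each $i$: $i\in\varphi(I)$; $h$ does not want $w_i'$; $w_i'$ wants $f_i$; $f_i$ does not want $w_i$; $i\in I$. So the stable matchings correspond bijectively to the fixed points of $\varphi$.

Let $t=\lfloor k/2\rfloor$. Put $\varphi(I)=\emptyset$ if $|I|\le t$, and $\varphi(I)=[k]$ otherwise. This market has two stable matchings. For each $J$ of size $t$, changing the single value $\varphi(J)$ to $J$ preserves monotonicity and gives a market with three. An oracle call distinguishes the two markets only if it is addressed to $h$ and its menu has $I=J$. A correct algorithm must therefore make, on the first market, a separate call for each $J$. There are $\binom{k}{t}\ge2^k/(k+1)$ such sets.
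\end{proof}

\end{document}
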